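# Myopic Sensing Beyond the Round-Robin Regime: Sufficient Conditions for Optimality with an Unreliable Detector

Claude

*Autonomous unpublished manuscript*

**Abstract.** In each slot a user senses one of $N$ independent, identical, positively correlated two-state Markov channels. The detector has false alarm probability $\epsilon$, and the only feedback is an acknowledgement. The myopic policy is known to be optimal when $\epsilon<p_{01}p_{10}/(p_{11}p_{00})$, in which case it is a round robin. This threshold vanishes quadratically as the channels slow down, so every fixed imperfect detector eventually violates it. We prove that the myopic policy is optimal for every $N$ whenever $\epsilon$ is at most one fifth of the stationary probability that a channel is available, however slowly the channels vary. For two or three channels we prove optimality for every $\epsilon$. The results hold for all finite horizons and discount factors from the stationary belief, and for the average reward from any belief. The proof compares the system with a relaxed one that reveals extra information, but only about channels that the myopic policy would never leave.

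**Index Terms.** Opportunistic spectrum access, imperfect sensing, POMDP, restless bandits, myopic policy, information relaxation.

## I. Introduction

We study the following control problem. Each of $N$ independent Markov chains moves between a good state $1$ and a bad state $0$, with common transition probabilities $p_{ij}$. A user tests one chain per slot. A test of a good chain succeeds with probability $1-\epsilon$, and a test of a bad chain fails. A success earns a unit reward, and the user sees only whether the test succeeded. Maximizing the expected reward is a partially observed Markov decision problem [2] and a restless bandit problem [3].

This is the standard model of opportunistic spectrum access with sensing errors [7], [8]. The chains are channels, and $\epsilon$ is the probability that the detector declares an idle channel busy. To stay synchronized, the transmitter and receiver choose channels using only acknowledgements (ACK) and their absence (NAK). A missed detection causes a collision and hence a NAK, so its probability does not enter the model.

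With perfect sensing and $p_{11}\ge p_{01}$, the myopic policy was proved optimal for two channels in [4], for any $N$ in [5], and for several channels sensed at once in [6]. Liu, Liu and Ahmad [1] unified these results and listed perfect sensing among the limitations of their model.

With sensing errors, Zhao and Krishnamachari [7] and Liu, Zhao and Krishnamachari [8] showed that the myopic policy is a round robin if

$$\epsilon<\frac{p_{01}p_{10}}{p_{11}p_{00}}. \tag{1}$$

Under (1) they proved optimality for $N=2$. Wang, Chen, Liu and Al Agha [9] extended this to any $N$ and any number of sensed channels. The optimality theorem of Liu, Weber and Zhang [10] also lies in the round-robin range. Other sufficient conditions limit the discount factor and the channel memory [11].

Condition (1) is severe for slow channels, which are those on which past observations help most. If $p_{01}=p_{10}=0.01$, it requires $\epsilon$ of about $10^{-4}$. It was suggested in [7] that optimality may be lost when (1) fails. We know of no optimality result outside (1) for slow channels without strong discounting, even for $N=2$.

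This paper gives such results, summarized in Table I. Here $\mu=p_{01}/(p_{01}+p_{10})$ is the stationary probability of the good state.

**Table I. Each condition is sufficient for optimality of myopic sensing.**

| | Number of channels | Channel memory | False alarm probability |
|---|---|---|---|
| (C1) | any | any | $\epsilon\le\mu/5$ |
| (C2) | $N\le3$ | any | any |
| (C3) | any | any | $\epsilon\le p_{01}/p_{11}$ |
| (C4) | any | $p_{11}-p_{01}\le(\sqrt5-1)/2$ | any |

The main results are (C1) and (C2); the other two follow from the same proof. For example, (C1) permits $10\%$ false alarms on any channels that are idle at least half the time. Condition (C3) is implied by (1).

The arguments of [1], [5], [6], [9] use the fact that the value of a round robin is affine in each belief. Outside (1) the myopic value no longer has this property. We keep the idea of interchanging sensing decisions, found in those papers and in Gittins' work [12], but apply it to a relaxed system. Bounding a value by revealing information is classical; see [13]. Our relaxation is chosen so that the bound is attained.

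Section II formulates the problem. Sections III and IV treat the finite and infinite horizons. Section V discusses what remains open, and Section VI concludes. The lemmas are proved in the Appendix.

## II. Problem Formulation and Preliminaries

### A. Problem formulation

Assume $N\ge2$, $0<p_{01}<p_{11}<1$ and $0<\epsilon<1$. Write

$$a=p_{01},\quad b=p_{10},\quad \eta=a+b,\quad \delta=1-\eta=p_{11}-p_{01},\quad \mu=a/\eta,\quad q=1-\epsilon .$$

The information state is $\bar\omega=(\omega_1,\dots,\omega_N)$, where $\omega_i$ is the conditional probability that channel $i$ is good. An unsensed belief $s$ becomes $\tau(s)=\delta s+\eta\mu$. A sensed belief $s$ yields an ACK with probability $qs$ and then becomes $p_{11}$. After a NAK it becomes

$$f(s)=\tau\Big(\frac{\epsilon s}{1-qs}\Big).$$

Let $\mathcal J_T^\pi(\bar\omega)$ be the expected number of ACKs in $T$ slots under policy $\pi$. We consider three objectives:

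- **(P1)** the reward over $T$ slots, with discount factor $0<\beta\le1$;
- **(P2)** the infinite horizon reward, with discount factor $0<\beta<1$;
- **(P3)** the average reward $\liminf_T \mathcal J^\pi_T/T$, or the corresponding $\limsup$.

The myopic policy $\pi^g$ senses a channel of largest belief, which we call a *top* channel.

### B. Properties of the belief updates

Define the sensing operator

$$Av(s)=qs\,v(p_{11})+(1-qs)\,v(f(s)).$$

It has mean $\tau(s)$, and

$$p_{11}-f(s)=\frac{\delta(1-s)}{1-qs}. \tag{2}$$

For $s<s'$,

$$Av(s')-Av(s)=q(s'-s)\,[v(p_{11})-v(f(s))]+(1-qs')\,[v(f(s'))-v(f(s))]. \tag{3}$$

Thus each slope (difference quotient) of $Av$ is $\delta$ times an average of slopes of $v$. The operator $A$ also preserves convexity, because $(1-qs)f(s)$ is affine in $s$.

Put $m_1=p_{11}$ and $m_{i+1}=f(m_i)$. Since $f(s)<s$ on $[\mu,1]$, there is $J\ge1$ with $m_J>\mu\ge m_{J+1}$. Call $m_1,\dots,m_J$ the *high* beliefs and the points of $[0,\mu]$ the *low* beliefs. Let $S$ be the set of all these beliefs.

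Let $\mathcal C\subset S^N$ consist of the states with at most one high coordinate. It contains the stationary belief $(\mu,\dots,\mu)$, and the myopic policy never leaves it.

**Proposition 1.** We have $f\tau^t\le\tau^tf$ for all $t\ge0$, and $\eta\delta^t\le q(1-\delta^t)$ for all $t\ge J+1$.

*Proof.* Let $\hat s=(1-s,s)^{\mathsf T}$, with components indexed by $0,1$, and let

$$G=\begin{pmatrix}1-a&b\\a&1-b\end{pmatrix},\qquad E=\begin{pmatrix}1&0\\0&\epsilon\end{pmatrix},\qquad M=G^2E,\qquad M'=GEG.$$

Then $M\hat s$ and $M'\hat s$ are the unnormalized vectors of the beliefs $\tau f(s)$ and $f\tau(s)$. Direct calculation gives

$$(M-M')\hat s=qG\,[a(1-s)\hat1-bs\,\hat0]. \tag{4}$$

Put $\langle U,U'\rangle=U_1U'_0-U_0U'_1$, so that $\langle\hat x,\hat y\rangle=x-y$. Applying a matrix to both arguments multiplies this form by the determinant. Hence

$$\langle M'\hat x,(M-M')\hat y\rangle=q\delta\,\langle EG\hat x,\ a(1-y)\hat1-by\,\hat0\rangle\le0. \tag{5}$$

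Taking $x=y$ gives $f\tau\le\tau f$, and iteration gives the first claim.

For the second, let $y_i=(m_i-\mu)/(1-\mu)$. Then $y_1=\delta$ and $(1-qm_i)y_{i+1}=\delta(y_i-qm_i)$. So $\max(y_{i+1},0)\ge\delta(y_i-q)$. Since $y_{J+1}\le0$, we get $\delta^{J+1}\le q(\delta+\dots+\delta^J)$. This gives the claim at $t=J+1$, and hence for larger $t$. ∎

### C. Dynamic programming representation

Let $V_n$ be the optimal undiscounted reward with $n$ slots left. Then $V_0=0$ and

$$V_n(\bar\omega)=\max_i\big\{q\omega_i+A\,V_{n-1}(\cdot,\tau\omega_{-i})(\omega_i)\big\}.$$

By (3) and induction, $V_n$ has slopes in $[0,q/\eta]$ in each coordinate. There are finitely many deterministic $n$-slot policies, and the value of each is affine in every initial belief. So $V_n$ is a finite maximum of such functions, as in [2], and is convex in each coordinate.

## III. Finite Horizon

### A. Optimality of myopic sensing

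**Theorem 1 (Optimality of myopic sensing).** Suppose one of (C1)–(C4) holds. Then $\pi^g$ is optimal for (P1), for every $T$, every $0<\beta\le1$ and every initial belief in $\mathcal C$.

To prove the theorem we introduce a relaxed system on $S^N$. The sensed channel evolves by $A$. The unsensed channels evolve independently by

$$Rv(s)=\begin{cases}v(\tau(s)),&s\text{ low},\\ \delta v(s)+\eta v(\mu),&s\text{ high}.\end{cases}$$

Like $A$, the operator $R$ has mean $\tau(s)$, preserves convexity, and turns slopes into $\delta$ times averages of slopes.

**Remark 1.** In each slot a channel keeps its state with probability $\delta$. Otherwise it is *reset* to an independent stationary state. The relaxed user is told when an unsensed high channel is reset. Starting in $\mathcal C$, the myopic user always senses the high channel if there is one, so this information is of no use to it. For other policies, the information keeps all high beliefs on the finitely many levels $m_i$.

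A subscript on $A$ or $R$ names the coordinates acted on, by index or by current value. Define $W_0=0$ and

$$Q_n^i(\bar\omega)=q\omega_i+A_iR_{-i}W_{n-1}(\bar\omega),\qquad W_n=Q_n^i\ \text{ for a top channel } i.$$

By induction $W_n$ is symmetric, so ties do not matter. We will prove

$$(\mathrm H_n):\qquad W_n=\max_iQ_n^i\quad\text{on }S^N.$$

In all lemmas, $T\ge2$ and $(\mathrm H_n)$ is assumed for $1\le n<T$.

**Lemma 1 (Structure).** For $1\le n<T$:

(a) In each coordinate $W_n$ is convex, with slopes in $[0,q/\eta]$.

(b) $W_n$ is submodular: its slopes in one coordinate are nonincreasing in every other coordinate.

(c) $W_n-W_{n-1}$ is nondecreasing in each coordinate.

(d) On $\mathcal C$, $W_n=V_n=\mathcal J_n^{\pi^g}$.

**Lemma 2 (Low against low).** If all beliefs are low, then $W_T\ge Q_T^i$ for every $i$.

For $z\in S^{N-1}$ define

$$\Lambda_n(s,z)=W_n(s,z)-\delta R_zW_{n-1}(s,z),\qquad \Xi_n(s,z)=qs+A_s\Lambda_n(s,z).$$

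**Lemma 3 (Monotonicity).** Suppose one of (C1)–(C4) holds. If $1\le n<T$ and some coordinate of $z$ equals $\mu$, then $\Xi_n(\cdot,z)$ is nondecreasing on the high beliefs.

**Lemma 4 (High against high).** If the conclusion of Lemma 3 holds, then $W_T\ge Q_T^i$ whenever $\omega_i$ is high.

**Lemma 5 (High against low).** If the conclusion of Lemma 4 holds, then $W_T\ge Q^i_T$ whenever $\omega_i$ is low and another belief is high.

*Proof of Theorem 1.* $(\mathrm H_1)$ is immediate. Lemmas 2, 4 and 5 cover all states and actions, so $(\mathrm H_T)$ holds for every $T$ by induction. By Lemma 1(d), from any state in $\mathcal C$ the myopic policy maximizes every $\mathcal J_n^\pi$ simultaneously. The objective of (P1) equals

$$(1-\beta)\sum_{n<T}\beta^{n-1}\mathcal J^\pi_n+\beta^{T-1}\mathcal J^\pi_T,$$

so it is maximized as well. ∎

### B. A numerical example

Let $p_{01}=p_{10}=0.01$ and $\epsilon=0.1$. Condition (C1) holds, although $\epsilon$ is about a thousand times the bound in (1). Here $m_1=0.99$, $m_2\approx0.900$ and $m_3\approx0.474$.

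After an ACK followed by one NAK, the myopic user stays on the channel. After a second NAK it compares $0.474$ with the other beliefs. The policy is therefore not a round robin, yet it is optimal for every $N$.

## IV. Infinite Horizon

**Theorem 2.** Suppose one of (C1)–(C4) holds. Then $\pi^g$ is optimal for (P2) from every belief in $\mathcal C$. Moreover, $V_T(\bar\omega)-\mathcal J^{\pi^g}_T(\bar\omega)$ is bounded over all $T$ and all $\bar\omega\in[0,1]^N$. In particular, $\pi^g$ is optimal for (P3) from every initial belief.

*Proof.* The objective of (P2) is $(1-\beta)\sum_n\beta^{n-1}\mathcal J_n^\pi$, so Theorem 1 applies.

Now start anywhere. While some belief exceeds $\mu$, the myopic policy senses such a channel. Beliefs above $\mu$ decrease when unsensed, and $f(1)=m_1$. Hence $N(J+1)$ consecutive NAKs make every belief low. Each slot gives a NAK with conditional probability at least $\epsilon$. So the number $\sigma$ of slots needed to reach $\mathcal C$ has uniformly bounded mean.

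After that time the policy is optimal. The slope bound on $V_n$ and the inequality $V_{n+1}\le V_n+q$ give

$$\mathcal J_T^{\pi^g}(\bar\omega)\ge V_T(\bar\omega)-q\,\mathbb E\sigma-Nq/\eta .\qquad ∎$$

## V. Discussion

We have not proved optimality for every $\epsilon$ when $N\ge4$, and we do not claim that the constant $1/5$ is sharp. The conditions of Table I are used only in Lemma 3. A proof of that lemma for further parameters would extend both theorems to those parameters.

In two respects [9] covers more within the range (1): it allows several sensed channels, and it gives finite horizon optimality from every belief in $[p_{01},p_{11}]^N$. We treat one sensed channel, and from beliefs outside $\mathcal C$ we obtain only the bounded loss of Theorem 2.

## VI. Conclusion

Myopic sensing remains optimal far outside the range in which it is a round robin. For any number of positively correlated channels, a bound on false alarms that depends only on channel occupancy is enough. For two or three channels no bound is needed.

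## Appendix

### A. Proof of Lemma 1

We use induction on $n$.

(a) Each $Q_n^i$ is convex in each coordinate, with slopes between $0$ and $q+\delta q/\eta=q/\eta$. Their maximum $W_n$ has the same properties.

(b) Each $Q_n^i$ is submodular, since $A$ and $R$ act independently and are stochastically monotone. Fix all but two coordinates and take a rectangle in those two. Cut it in both directions at its four endpoint values and at the largest fixed coordinate. In each resulting cell, some channel $i$ is top at both the least and the greatest corner. There $W_n=Q_n^i$, while $W_n\ge Q_n^i$ at the other two corners. So the submodular inequality holds on each cell, and we sum over the cells.

(c) This is clear for $n=1$. For $n\ge2$, wherever $i$ is top,
$$W_n-W_{n-1}=A_iR_{-i}(W_{n-1}-W_{n-2}).$$
The range of one coordinate splits, at the maximum of the others, into two pieces on each of which one channel is top. The induction hypothesis applies on each piece.

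(d) Jensen's inequality in each coordinate and induction give $V_n\le\max_iQ_n^i=W_n$ on $S^N$. On $\mathcal C$, Remark 1 gives $W_n=\mathcal J_n^{\pi^g}\le V_n$. ∎

### B. Two auxiliary lemmas

Given $y<x$, let $[h]$ be the affine function that agrees with $h$ at $y$ and $x$. Its intercept is

$$Ih=[h](0)=\frac{xh(y)-yh(x)}{x-y}.$$

The functional $I$ is linear, fixes constants, and vanishes on multiples of $s$. Also,

$$Ih\ge0\quad\text{whenever}\quad h(y)\ge\max\{h(x),0\}. \tag{6}$$

Write $B_tv(s)=(1-qs)\,v(\tau^tf(s))$. In this subsection $x,y\in S$, $y\le\mu$ and $y<x\le m_J$.

**Lemma 6.** Let $v$ be convex on $S$. Let $\ell$ be the affine function that agrees with $v$ at $\tau^tf(y)$ and $\tau^tf(x)$. Put $\rho=v(p_{11})-\ell(p_{11})\ge0$ and $a_t=\tau^t(0)=\mu(1-\delta^t)$. Then

$$I(R^tAv-B_tv)\ge q\rho a_t .$$

If $x\le\mu$, then also

$$B_tv(\mu)-[B_tv](\mu)\le\frac{\rho\mu\delta^t}{1-a_t}.$$

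*Proof.* For affine $v$, the function $B_tv$ is affine and $R^tAv-B_tv$ is a multiple of $s$. We may therefore subtract $\ell$ and assume $\ell=0$. Then $[B_tv]=0$. Also $v\le0$ between $\tau^tf(y)$ and $\tau^tf(x)$, and $v\ge0$ elsewhere.

Write $Av(s)=q\rho s+B_0v(s)$. The first term contributes $q\rho a_t$ to $I(R^tAv)$.

For the second term, Proposition 1 gives $v(f\tau^ty)\ge0$. Every point $s$ reachable from $x$ under $R^t$ satisfies $s\ge\tau^ty$ and $f(s)\le\tau^tf(x)$. For low $x$ the latter is Proposition 1; for $x=m_J$ it holds because $s\le x$ and $f(x)\le\mu$. Convexity now gives $v(f(s))\le v(f\tau^ty)$, and hence $B_0v(s)\le B_0v(\tau^ty)$. By (6), $I(R^tB_0v)\ge0$.

Finally, if $x\le\mu$, convexity gives

$$B_tv(\mu)\le(1-q\mu)\rho\,\frac{\tau^tf(\mu)-\tau^tf(x)}{p_{11}-\tau^tf(x)}\le(1-q\mu)\rho\,\frac{\tau^tf(\mu)-\tau^tf(0)}{p_{11}-\tau^tf(0)}=\frac{\rho\epsilon\mu\delta^t}{1-a_t}.\qquad∎$$

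Put $\theta_t=\tau^t(\min\{x,\mu\})$. Call $z,z'\in S^{N-1}$ *$t$-matched* if each coordinate $j$ can be assigned one of two types:

- *held*: $z'_j=z_j$;
- *advanced*: $z_j\le\theta_t$ and $z_j'=\tau(z_j)$.

**Lemma 7.** Let $z,z'$ be $t$-matched, and put
$$H=R^tW_n(\cdot,z)-B_tW_{n-1}(\cdot,z').$$
Then $IH\ge0$ for $1\le n<T$. The same holds for $n=T$ if $z$ has a high coordinate.

*Proof.* We use induction on $n$.

**Case 1.** The largest held coordinate $p$ exceeds $\theta_{t+1}$. This includes the case in which $z$ has a high coordinate.

Then $p$ is top in every state that occurs in $H(y)$ or $H(x)$. When $x=m_J$, this uses that $m_J$ is the lowest high belief. If $n=1$, then $H=qp$ at both points.

If $n\ge2$, expand both terms by sensing $p$, using the same outcomes for the held coordinates. At $s=y,x$ this gives $H(s)=q^2ps+\mathbb EH'(s)$, where $H'$ is the function for horizon $n-1$ and a $(t+1)$-matched pair. So $IH\ge0$.

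**Case 2.** Every held coordinate is at most $\theta_{t+1}$. Then $z$ is low and $n<T$.

Put $z^\circ_j=\min\{z_j,\theta_t\}$, so that $z\ge z^\circ$ and $\tau z^\circ\ge z'$. Let $v^\circ=W_{n-1}(\cdot,\tau z^\circ)$ and $v=W_{n-1}(\cdot,z')$. Then

$$W_n(s,z)-Av(s)=\{W_n(s,z)-W_n(s,z^\circ)\}+\{W_n(s,z^\circ)-qs-Av^\circ(s)\}+A(v^\circ-v)(s)+qs .$$

The first and third terms are nonnegative and nonincreasing in $s$, by Lemma 1(a),(b). The second is nonnegative by $(\mathrm H_n)$. It vanishes for $s\ge\theta_t$, and so at every point reachable from $x$ under $R^t$.

After applying $R^t$, these three terms have nonnegative intercept by (6), and the fourth has intercept $qa_t$. Thus $IH\ge I(R^tAv-B_tv)\ge0$ by Lemma 6. ∎

### C. Proof of Lemma 2

Let the state be $(x,y,z)$, with $x\le\mu$ top and $y<x$. Put $v_t(s,s')=W_{T-t}(s,s',\tau^tz)$.

**Step 1: interchange.** Consider sensing channel 1, sensing channel 2 next if a NAK occurs, and acting myopically in all other slots. The value is

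$$\Psi(x,y)=qx\,g(y)+q\tau(y)\,h(x)+\chi(x,y),$$

where

$$g(s)=1+v_1(p_{11},\tau s),\qquad h(s)=(1-qs)\,[1+v_2(p_{11},\tau fs)],$$
$$\chi(x,y)=(1-qx)(1-q\tau y)\,v_2(\tau fx,f\tau y).$$

By $(\mathrm H_{T-1})$, $Q^1_T\ge\Psi(x,y)$. After a NAK on channel 2, channel 1 is top, so $Q_T^2=\Psi(y,x)$. Expanding,

$$\Psi(x,y)-\Psi(y,x)=q(x-y)\{I(g-h)+\eta[h](\mu)\}+\chi(x,y)-\chi(y,x). \tag{7}$$

**Step 2: two NAKs.** We claim that

$$\chi(x,y)-\chi(y,x)\ge-q(x-y)\,\eta\,h(\mu). \tag{8}$$

Let $u\ge u'$ be the two numbers $\tau f(y)$ and $f\tau(x)$ in decreasing order. By Lemma 1(d), $v_2=V_{T-2}(\cdot,\cdot,\tau^2z)$ whenever at most one argument is high.

The latter function is a finite maximum of bi-affine functions. One of these, $\alpha$, equals it on an open subset of $\{\mu>s>s'>0\}$ whose closure contains $(u,u')$. Extend $\alpha$ to a bilinear form by $\alpha(\hat s,\hat s')=\alpha(s,s')$. It has two properties.

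- We have $\alpha(U,U')-\alpha(U',U)=c\langle U,U'\rangle$ with $c\ge0$. Indeed, on the open set, $\alpha(s,s')=v_2(s',s)\ge\alpha(s',s)$.
- The function $\alpha(s,\cdot)$ is nondecreasing for $s\le u$. Indeed, its slope is affine in $s$, nonnegative at $u$ by Lemma 1(a), and nonincreasing by Lemma 1(b).

Now $\chi(x,y)\ge\alpha(M\hat x,M'\hat y)$, and $\chi(y,x)$ equals either $\alpha(M\hat y,M'\hat x)$ or $\alpha(M'\hat x,M\hat y)$. By (5), $\langle M'\hat x,M\hat y\rangle\le\epsilon\delta^2(x-y)$. So in both cases

$$\chi(y,x)\le\alpha(M\hat y,M'\hat x)+c\,\epsilon\delta^2(x-y).$$

Using bilinearity, (4), and then the second property, we obtain

$$\begin{aligned}
\frac{\chi(x,y)-\chi(y,x)}{x-y}&\ge\alpha(M\hat1,M'\hat0)-\alpha(M\hat0,M'\hat1)-c\,\epsilon\delta^2\\
&=-qa\,\alpha(M\hat1,G\hat1)-qb\,\alpha(M\hat0,G\hat0)\\
&\ge-q\eta\,\alpha(M\hat\mu,G\hat1).
\end{aligned}$$

Since $\alpha(M\hat\mu,G\hat1)\le(1-q\mu)\,v_2(\tau f\mu,p_{11})\le h(\mu)$, this proves (8).

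**Step 3: after an ACK.** For $1\le t\le T-1$ and $p\in S$, write $v=v_{t+1}(p,\cdot)$ and define

$$\Theta_t(p)=I\big(R^tv_t(p,\cdot)-B_tv\big)-\eta\big(B_tv(\mu)-[B_tv](\mu)\big).$$

By (7) and (8), $Q_T^1-Q_T^2\ge q(x-y)\,\Theta_1(p_{11})$.

If $p$ is high, it is top in every state involved. So $\Theta_{T-1}(p)=qp$, and $\Theta_t(p)=A\Theta_{t+1}(p)$ for $t\le T-2$. Starting from $m_1$ at $t=1$, the belief cannot become low before $t=J+1$. It remains to prove $\Theta_t(p)\ge0$ for low $p$ and $t\ge J+1$.

Let $\phi(s)=v_t(p,s)-qs-Av(s)$. Since $\tau(p)\ge p$, $(\mathrm H_{T-t})$ gives $\phi\ge0$. Apply Lemma 7 with index $0$ and endpoints $\tau^ty,\tau^tx$, taking $p$ held and the other coordinates advanced. It shows that the line through the graph of $\phi$ at these endpoints is nonnegative at $0$. That line is then nonnegative at $a_t\in[0,\tau^ty]$, which says that $I(R^t\phi)\ge0$.

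Lemma 6 now gives

$$\Theta_t(p)\ge qa_t+q\rho a_t-\frac{\eta\rho\mu\delta^t}{1-a_t}=\rho\,(qa_t-\eta\mu\delta^t)+a_t\Big(q-\frac{\eta\rho\mu\delta^t}{1-a_t}\Big).$$

The first term is nonnegative by Proposition 1. The second is nonnegative because Lemma 1(a) gives $\rho\le(q/\eta)(1-a_t)$. ∎

### D. Proof of Lemma 3

**Under (C3)** we have $f(p_{11})\le\mu$. So $J=1$ and there is nothing to prove.

For (C2) and (C4) it suffices, by (3), to show that the slopes of $\Lambda_n$ in $s$ are at least $-q/\delta$.

**Under (C4)** we have $\delta^2\le\eta$. By Lemma 1(a) the slopes are at least $-\delta q/\eta\ge-q/\delta$.

**Under (C2)** at most one coordinate of $z$ differs from $\mu$. If it is low, $R_z$ does not increase the slopes of $W_{n-1}$, by Lemma 1(b). If it is high, $R_z$ increases them by at most $\eta\cdot q/\eta=q$. By Lemma 1(c), the slopes of $\Lambda_n$ are at least $-q$.

**Under (C1)** we may assume that (C3) fails, so $J\ge2$ and $\eta=a/\mu<\epsilon/\mu\le1/5$. In particular $q,\delta\ge4/5$. Put

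$$r_i=1-m_i,\qquad\lambda_i=1-qm_i,\qquad d_i=m_i-m_{i+1}.$$

For $i<J$, the inequality $m_{i+1}>\mu$ forces $\epsilon m_i/\lambda_i>\mu$, so $\lambda_i<1/5$. By (2), $r_{i+1}=b+\delta r_i/\lambda_i\ge b+4r_i$. Hence

$$d_i\ge3r_i+b\quad(i<J),\qquad \frac{4^i-1}{3}\,b\le r_i\le4^{i-J}r_J\quad(i\le J). \tag{9}$$

**Step 1: the value of one slot.** Let $F_n=W_n-RW_{n-1}$, with $R$ acting on all coordinates. For convex $v$ and high $s$,

$$A(Rv)(s)=\delta Av(s)+\eta v(\mu)-\gamma,\qquad\text{where }\gamma\ge0\text{, and }\gamma=0\text{ if }s>m_J. \tag{10}$$

This holds because $Rv=\delta v+\eta v(\mu)$ at high points, and $Rv\le\delta v+\eta v(\mu)$ at low points.

Let $x$ be high and top, and let $n\ge2$. Expand $W_n$ and the part of $RW_{n-1}$ in which $x$ is not reset, and apply (10). This gives

$$F_n(x,z)\le A_xR_zF_{n-1}+\eta\,[\,qx-R_zF_{n-1}(\mu,z)\,], \tag{11}$$

with equality if $x>m_J$.

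**Step 2: bounds on $F_n$.** Fix a channel $j$ with belief $s$, and regard $v=R_{-j}W_{n-1}$ as a function of that belief. By $(\mathrm H_n)$,

$$F_n\ge qs+(A-R)v(s),\quad\text{with equality if } j\text{ is top}. \tag{12}$$

Let $e$ be the affine function through $v$ at $\mu$ and $p_{11}$, minus $v$. It is concave. With $e_i=e(m_i)$, we have $e_1=0$, $e_i\ge0$ for $i\le J$, and $e_{J+1}\le0$. The numbers $k_i=\delta e_i/(p_{11}-m_i)$, $i\ge2$, are nonincreasing in $i$. By (2),

$$(A-R)v(m_i)=\delta e_i-\lambda_ie_{i+1}=(r_i-b)k_i-r_ik_{i+1}, \tag{13}$$

where the term $(r_i-b)k_i$ is read as $0$ for $i=1$. In particular, $F_n\le qp_{11}$ whenever some belief equals $p_{11}$.

From now on we consider states with a coordinate equal to $\mu$. This property is preserved in (11). We claim that

$$q\mu\le F_n\le qp_{11}+b. \tag{14}$$

The lower bound is (12) at $s=\mu$. For the upper bound, suppose first that all beliefs are low. For $s\ge\mu$, the function $F_n(s,z)$ differs from $W_n(s,z)-\delta W_{n-1}(s,\tau z)$ by a constant, so it is nondecreasing by Lemma 1. Thus $F_n(\mu,z)\le F_n(p_{11},z)\le qp_{11}$.

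If the top belief $x$ is high, the bound is clear for $n=1$. For $n\ge2$, (11) and induction give

$$F_n\le qx\cdot qp_{11}+(1-qx)(qp_{11}+b)+\eta q(x-\mu)\le qp_{11}+b,$$

because $\eta(x-\mu)\le bx$. This proves (14).

By (12)–(14), $(r_i-b)k_i\le r_i(k_{i+1}+1)$ for $2\le i\le J$. By (9), $r_i/(r_i-b)\le(1-4^{-i})/(1-4^{1-i})$. Downward induction from $k_{J+1}\le0$ gives

$$k_i\le\frac{J+1-i}{1-4^{1-i}}\le\kappa:=\tfrac43(J-1). \tag{15}$$

The right side of (13) is at least $-bk_{i+1}$. Therefore

$$qm_i-b\kappa\le F_n\le qp_{11}+b\quad\text{whenever some belief is at least }m_i\ \ (i\le J). \tag{16}$$

This interval has length at most $r_i+b\kappa$.

**Step 3: reduction to slopes.** For $i<J$ put

$$u_i^n(z)=\frac{F_n(m_i,z)-F_n(m_{i+1},z)}{d_i}.$$

By (14) and (16),

$$u_i^n\ge-\frac{r_i+b\kappa}{d_i},\qquad\text{and}\qquad \frac{r_i+b\kappa}{d_i}\le\frac23\ \text{ if }\ \kappa\le\frac{4^i+1}{3}. \tag{17}$$

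After subtracting a constant depending on $z$, the function $\Lambda_n(\cdot,z)$ equals $F_n(\cdot,z)$ at high points and is at most $F_n(\cdot,z)$ at low points. For the lowest pair of levels, (9), (14) and (16) therefore give

$$\Xi_n(m_{J-1},z)-\Xi_n(m_J,z)\ge qd_{J-1}+q\tau(m_{J-1})-b\kappa-qp_{11}-b\ge q(2r_{J-1}+b)-b(1+\kappa)\ge0.$$

For $i\le J-2$, (3) shows that the slope of $AF_n$ between $m_{i+1}$ and $m_i$ is $\delta\sum_{j\le i+1}w_ju_j^n$. The weights $w_j$ are nonnegative and sum to one, and $w_j=qd_j/\delta$ for $j\le i$. It remains to prove

$$u_i^n\ge-q/\delta\qquad(1\le i<J). \tag{18}$$

If $J\le3$, then $\kappa\le8/3$. Since $d_1=\delta b/\lambda_1\ge5\delta b$, we get $u_1^n\ge-11/(15\delta)\ge-q/\delta$. For $J=3$, (17) also gives $u_2^n\ge-2/3$. So (18) holds.

**Step 4: a middle level.** Let $J\ge4$ and $K=\lfloor J/2\rfloor$. Then $\kappa\le8K/3\le(4^K+1)/3$, so (17) gives $u_i^n\ge-2/3$ for $i\ge K$.

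We also need an upper bound at $i=K$. Let $\nu(z)$ count the coordinates of $z$ that are at least $m_K$. If $\nu\ge1$, then (16) applies to both states in $u_K^n$, and so $u_K^n\le2/3$.

If $\nu=0$, equality holds in (12) at both states. Apply (3) to $e$, and use that the slope of $e$ on $[m_{K+1},m_K]$ is at most its slope on $[m_{K+2},m_{K+1}]$. This gives

$$u_K^n-q\le q\Big[e_{K+1}+(p_{11}-m_{K+1})\frac{e_{K+1}-e_{K+2}}{d_{K+1}}\Big]\le\frac43\,q\,e_{K+1}.$$

Here $\eta=b/(1-\mu)\le b/r_J\le1/85$. By (9) and (15),

$$e_{K+1}\le\frac{16}{15}\cdot\frac{85}{84}\,(J-K)\,4^{1-(J-K)}.$$

Since $J-K\ge K\ge2$, and $j4^{1-j}\le1/j$ for integers $j\ge2$, we conclude that

$$u_K^n\le q+\zeta,\qquad\text{where }\zeta=\frac{3q}{2K}.$$

**Step 5: the levels above $m_K$.** Put $\psi(z)=(\max z-m_K)^+/(m_K-\mu)$. By (9), $\psi\le r_K/(r_J-r_K)\le1/15$. We prove the following for $1\le i\le K$, by induction on $n$:

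1. $u_i^n\le q+\zeta$ if $\nu=0$;
2. $u_i^n\le q+2\eta q(K-i)/K$ if $\nu\ge1$;
3. $u_i^n\ge-\frac23-(q+\zeta)\psi$ if $\nu\le1$;
4. $u_i^n\ge-q/\delta$ always.

Bound 3 implies bound 4 for $\nu\le1$, since $2/3+7q/60\le q$. All four bounds hold for $i=K$ by Step 4, and for $n=1$ since $u_i^1\in\{0,q\}$. Let $i<K$ and $n\ge2$.

**Case 1.** $\max z\le m_{i+1}$. By (11),

$$u_i^n=\eta q+\delta R_z\sum_{j\le i+1}w_ju_j^{n-1}.$$

Bounds 1, 3 and 4 follow, because $R_z$ increases neither $\nu$ nor $\psi$. For bound 2, (9) gives

$$\sum_{j\le i}w_j(i+1-j)=\frac q\delta\sum_{j\le i}(r_{j+1}-b)\le\frac54\cdot\frac43\,r_K<\frac14 .$$

Also, $R_z$ leads from $\nu\ge1$ to $\nu=0$ with probability at most $\eta$. Hence

$$u_i^n\le q+\eta\zeta+\frac{2\eta q}{K}\Big(K-i-\frac34\Big)=q+\frac{2\eta q(K-i)}K.$$

**Case 2.** $z=(x,z')$ with $x=\max z\ge m_i$. By (11),

$$u_i^n(x,z')=\delta A_xR_{z'}u_i^{n-1}-\eta\delta R_{z'}u_i^{n-1}(\mu,z').$$

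Since $f(x)\ge m_K$, the first term involves only states with $\nu\ge1$. So bound 2 follows from bounds 2 and 4 at $n-1$.

If $\nu=1$, then $A_x\psi\le\psi-\eta$, because $A$ has mean $x-\eta(x-\mu)$. The second term involves only states with $\nu=0$. Thus

$$u_i^n\ge-\delta\big[\tfrac23+(q+\zeta)(\psi-\eta)\big]-\eta\delta(q+\zeta),$$

which gives bound 3.

If $\nu\ge2$, then $(\mu,z')$ has $\nu\ge1$, and

$$R_{z'}u_i^{n-1}(\mu,z')\le q+\frac{2\eta q(K-1)}K+\eta\zeta\le q(1+2\eta)\le\frac q{\delta^2}.$$

Hence $u_i^n\ge-q-\eta q/\delta=-q/\delta$. This completes the induction and proves (18). ∎

### E. Proof of Lemma 4

Let $x$ be the top belief and $y<x$ another high belief, so that $x>m_J$. Put $D_n(p,s,z)=(W_n-Q_n^2)(p,s,z)$.

We show by induction on $n\le T$ that $ID_n(p,\cdot,z)\ge0$ whenever $p\ge x$ and all coordinates of $z$ are at most $x$. At $p=x$ this gives $D_T(x,y,z)\ge0$, because $D_T(x,x,z)=0$.

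For $p<x$ and $n<T$ the intercept is nonnegative as well, by (6): $D_n$ vanishes at $s=x$ and is nonnegative at $s=y$.

Let $p\ge x$. For $n=1$ the intercept is $qp$. For $n\ge2$, put $U_1=R_zW_{n-1}$ and $U_2=R_z^2W_{n-2}$, and let $s\in\{y,x\}$.

In $Q_n^1$, separate the event that channel 2 is reset. On its complement, write $W_{n-1}=Q^2_{n-1}+D_{n-1}$ and apply (10). This gives

$$Q_n^1=qp+\delta qs+\eta A_pU_1(\cdot,\mu)+\delta^2A_pA_sU_2+\delta\eta A_sU_2(\mu,\cdot)+\delta A_pR_zD_{n-1}.$$

Expand $Q_n^2$ in the same way. If channel 1 is not reset, it is top after a NAK on channel 2. So $W_{n-1}-Q^1_{n-1}$ contributes only after an ACK, and its contribution is $cs$ with $c$ independent of $s$. Hence

$$Q_n^2=qs+\delta qp+\eta A_sU_1(\mu,\cdot)+\delta^2A_pA_sU_2+\delta\eta A_pU_2(\cdot,\mu)+cs-\delta\gamma(s),$$

where $\gamma(y)\ge0=\gamma(x)$ by (10). Put $\xi(s)=R_z\Xi_{n-1}(s,(\mu,z))$. Subtracting,

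$$D_n=\delta A_pR_zD_{n-1}+\eta\,[\xi(p)-\xi(s)]+\delta\gamma(s)-cs .$$

The first term has nonnegative intercept by induction. By Lemma 3, $\xi(p)\ge\xi(x)\ge\xi(y)$. So the next two terms have nonnegative intercept by (6). The last term has intercept zero. ∎

### F. Proof of Lemma 5

Let channel $i$ have low belief $y$, and let the other beliefs $z$ include a high one. Take $x=m_J$, and put $D(s)=(W_T-Q_T^i)(s,z)$. By Lemma 4, $D(x)\ge0$.

Obtain $z'$ from $z$ by keeping the high coordinates and applying $\tau$ to the low ones. Then $z,z'$ are $0$-matched. Up to a multiple of $s$,

$$D(s)=\{W_T(s,z)-B_0W_{T-1}(\cdot,z')(s)\}+(1-qs)\{W_{T-1}(f(s),z')-R_zW_{T-1}(f(s),z)\}.$$

The first term has nonnegative intercept by Lemma 7. Every outcome of $R_z$ is coordinatewise at most $z'$. So the second term is nonnegative and nonincreasing in $s$ by Lemma 1(a),(b), and it has nonnegative intercept by (6).

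Thus $[D](0)\ge0$ and $[D](x)\ge0$. Since $0\le y<x$, it follows that $D(y)\ge0$. ∎
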